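\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{theom}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ver}{\mathsf{V}}
\DeclareMathOperator{\rank}{\sf rank}
\DeclareMathOperator{\Res}{\sf Res}
\DeclareMathOperator{\Ind}{\sf Ind}
\DeclareMathOperator{\Pic}{\sf Pic}
\DeclareMathOperator{\gr}{\sf gr}

\title[On the Verlinde formula in arbitrary genus]
{On the Verlinde formula in arbitrary genus for the $\mathcal{N}=2$ superconformal algebra}
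\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Verlinde formula on curves of every positive genus for the simple
$\mathcal{N}=2$ vertex operator superalgebra of non-unitary central charge
$c_{p,p'}=3\left(1-\frac{2p'}{p}\right)$.
Its spaces of coinvariants are in general infinite-dimensional.
We show that over the Picard variety of the curve they form a finitely generated
$D$-module, and we compute the rank of this $D$-module in closed form for arbitrary
weight modules. We also show that the whole rank is accounted for by sewing
three-point blocks along a pants decomposition.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Verlinde formula \cite{V} predicts both the fusion rules of a conformal field
theory and the dimensions of its spaces of conformal blocks in every genus.
For integrable representations of affine Lie algebras, the second prediction follows
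from the first by the factorization theorem of A.\,Tsuchiya, K.\,Ueno, and
Y.\,Yamada \cite{TUY}.
Factorization is also known for the Virasoro minimal models \cite{BFM}, for strongly
rational vertex operator algebras \cite{DGT}, and, in a non-semisimple form, for
$C_2$-cofinite ones \cite{GZ}.

Let $p,p'\geq2$ be coprime, and let $L_c$ be the simple $\mathcal{N}=2$ vertex
operator superalgebra of central charge $c=c_{p,p'}$.
It is not $C_2$-cofinite, and its simple modules come in continuous families \cite{Ad}.
The Kazama--Suzuki construction ties it to $\widehat{\mf{sl}}_2$ at the admissible
level $-2+p/p'$.
Verlinde formulas for the fusion rules were conjectured by T.\,Creutzig and
D.\,Ridout \cite{CR} on the affine side and by R.\,Sato \cite{Sa} on the
$\mathcal{N}=2$ side.
With this problem in view, S.\,Koshida and R.\,Sato \cite{KS} determined the Zhu
algebras of $L_c$.
The genus zero theory has since been completed.
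Weight modules form a tensor category \cite{C1}, this category is rigid
\cite{CMY,NORW}, its fusion rules are the conjectured ones \cite{C2,NORW}, and on the
affine side it has been related to quantum $\mf{sl}_{2|1}$ \cite{CL}.

In positive genus, the closest result that we know is due to V.\,Alekseev and
J.\,Liu \cite{AL}. It concerns the finite semisimple category of ordinary modules at
an admissible level, in which the continuous families play no part.
For $L_c$ these families cannot be left out.
Their characters already give infinitely many independent conformal blocks on a torus,
so there is no finite dimension to compute.
In this paper we identify the finite invariant that replaces the dimension, and we
compute it in every genus.

\subsection{Main Results}

Let $C$ be a smooth projective curve of genus $g\geq1$ with marked points
$x_1,\dots,x_n$, where $n\geq1$, and let $M_1,\dots,M_n$ be weight $L_c$-modules.
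A line bundle $\cN$ on $C$ defines an $\mathcal{N}=2$ super Riemann surface
(cf.\,\cite{DRS}). The sections of $\cN$ and $T_C\otimes\cN^{-1}$ act on
$M_1\otimes\cdots\otimes M_n$ through $G^+$ and $G^-$, and we write $H(C,\cN)$ for the
space of coinvariants (see \S\ref{secdef}).

When $\cN$ runs over a small closed polydisc $U\subset\Pic(C)$, these spaces are the
fibres of an $\cO(U)$-module $H_U$.
The current $J$ makes $H_U$ a module over the ring $D_U$ of differential operators.
This ring has a skew field of fractions, and $\rank H_U$ denotes the dimension of
$H_U$ over it after extension of scalars.

Put $a:=p'/p$, and let $\mathcal{K}$ be the fusion ring of the $(p,p')$ Virasoro
minimal model. In \S\ref{secfus} we attach to each weight module $M$ an explicit finite
sum $[M]$ of complex powers of a variable $x$ with coefficients in $\mathcal{K}$.
With the characters $\chi_\mu$ of $\mathcal{K}$ and the numbers $S_\mu$ recalled there,
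we set $\Theta:=x+x^{-1}+[1,2]$ and
\begin{equation}\label{verlinde}
\Ver_{g,d}(M_1,\dots,M_n):=\text{coefficient of $x^{2ad}$ in }
\sum_{\mu}S_\mu^{2-2g}\,\chi_\mu\bigl(\Theta^{2g-2}[M_1]\cdots[M_n]\bigr).
\end{equation}

\begin{theom}\label{Main1}
Let $d:=\deg\cN+g-1$. For every smooth pointed curve of genus $g\geq1$ and all weight
modules $M_1,\dots,M_n$, the $D_U$-module $H_U$ is finitely generated, and
$$\rank H_U=\Ver_{g,d}(M_1,\dots,M_n).$$
\end{theom}

The modules need not be simple or typical, and $L_0$ need not act semisimply on them.
For example, the vacuum module has rank $\binom{2g-2}{g-1}$ when $c=-1$ and $d=0$.

The same number can be read off from a single space of coinvariants, without
differential operators. Let $F_mH(C,\cN)$ be the Poincar\'e--Birkhoff--Witt (PBW)
filtration defined in \S\ref{secfin}.

\begin{theom}\label{Main2}
For $\cN$ outside a proper analytic subset of $U$, we have
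$$\dim F_mH(C,\cN)=\Ver_{g,d}(M_1,\dots,M_n)\,\frac{m^g}{g!}+O(m^{g-1})
\qquad(m\to\infty).$$
\end{theom}

Our third result is a factorization theorem (see \S\ref{secdeg} for the precise setting).

\begin{theom}\label{Main3}
Let $d=0$, and fix a pants decomposition without separating curves.
For very general values of the $g$ charges running through the handles, sewing
three-point blocks of typical modules gives $\Ver_{g,0}(M_1,\dots,M_n)$ formal
conformal blocks with linearly independent leading terms.
A coinvariant on which all these blocks vanish, for all such charges, is a torsion
element of the $D$-module.
\end{theom}

The proof follows the outline of \cite{TUY,BFM}: finiteness, a connection, and a
degeneration. The $D$-module structure comes from the localization construction of
\cite{BS} (see also \cite{FB}).
Two further points make this outline work in the absence of semisimplicity.
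First, we deduce from \cite{KS} and B\'ezout's theorem that $J$ is the only source of
infinite-dimensionality.
Second, the rank only sees generic charges in the handles. If no curve of a pants
decomposition separates, all its internal modules are then projective.
The use of generic charges has a topological precedent in the non-semisimple TQFTs of
\cite{BCGP}.
We do not prove that the sewn series converge, and we do not determine the torsion
of $H_U$.

\section{Weight modules}

\subsection{Notations}

We follow the conventions of \cite{KS} for the Neveu--Schwarz algebra $\mf{ns}_2$,
whose central element always acts by $c=3(1-2a)$.
For Laurent series $\xi=\sum\xi_mz^{m+1}$, $f=\sum f_mz^m$, and
$\alpha=\sum\alpha_rz^{r+1/2}$, we put
$$L[\xi]:=\sum\xi_mL_m,\qquad J[f]:=\sum f_mJ_m,\qquad
G^\pm[\alpha]:=\sum\alpha_rG^\pm_r.$$
Then
\begin{align}
\label{GG}
&\bigl[G^+[\alpha],G^-[\beta]\bigr]
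=2L[\alpha\beta]+J[\alpha'\beta-\alpha\beta']+\tfrac{c}{3}\Res\alpha''\beta\,dz,\\
\label{LG}
&\bigl[L[\xi]+J[f],G^\pm[\alpha]\bigr]
=G^\pm\bigl[\tfrac12\xi'\alpha-\xi\alpha'\pm f\alpha\bigr],\\
\label{JJ}
&\bigl[L[\xi],J[f]\bigr]=-J[\xi f'],\qquad
\bigl[J[f_1],J[f_2]\bigr]=\tfrac c3\Res f_1'f_2\,dz.
\end{align}
We write $V_c$ for the universal vacuum module and $I_c$ for its maximal ideal, so that
$L_c=V_c/I_c$.
Modules and tensor products are $\ZZ_2$-graded. We do not distinguish a module from its
parity shift, and dimensions count both parities.

A \emph{weight module} is a finitely generated $L_c$-module on which $J_0$ is
diagonalizable and which is a direct sum of finite-dimensional generalized
$L_0$-eigenspaces, with eigenvalues bounded below in real part.
For $\theta\in\ZZ$, the spectral flow twist $M^\theta$ is the module on which $G^\pm_r$
acts as $G^\pm_{r\pm\theta}$ does on $M$.

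Let $\cI$ be the set of pairs $(r,s)$ with $1\leq r\leq p-1$ and $1\leq s\leq p'-1$,
modulo $(r,s)\sim(p-r,p'-s)$. It has $(p-1)(p'-1)/2$ elements. For integers $r,s$ we put
$$j_{r,s}:=\frac{r-1}{2}-\frac{s}{2a},\qquad
h_{r,s}(Q):=a\,j_{r,s}(j_{r,s}+1)-\frac{Q^2}{4a}.$$
For $\lambda=(r,s)\in\cI$ and $Q\in\CC$, let $P_{\lambda,Q}$ be the simple module of
highest $(L_0,J_0)$-weight $(h_\lambda(Q),Q)$.
It is called \emph{typical} if $Q/2a\notin\{j_{r,s},j_{p-r,p'-s}\}+\ZZ$.
Its contragredient is $P_{\lambda,-Q}$, and in the typical case
$P_{\lambda,Q}^\theta\simeq P_{\lambda,Q-2a\theta}$.
For $1\leq r\leq p-1$ and $0\leq s\leq p'-1$, let $\cL(r,s)$ be the simple module of
highest weight $(aj_{r,s},2aj_{r,s})$.
Every simple weight module is typical or of the form $\cL(r,s)^\theta$
(see \cite[Remark 3.6]{KS}).

\subsection{Zhu's algebra}

We identify the Neveu--Schwarz Zhu algebra of $V_c$ with $\CC[{\sf h},{\sf j}]$, where
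${\sf h}$ and ${\sf j}$ act on highest weight vectors as $L_0$ and $J_0$.
We give them the degrees $2$ and $1$.

\begin{fct}\label{zhu}\mbox{}
\begin{enumerate}
\item \cite[Theorems 1.2 and 1.3]{KS}
The Zhu algebra of $L_c$ is $\CC[{\sf h},{\sf j}]/\langle f_c,g_c\rangle$, where $f_c$
and $g_c$ are the classes of two vectors in $I_c$ of conformal weights $(p-1)p'$ and
$(p-1)p'+1$.
\item \cite[Theorem 7.2]{Ad}
The common zero set of $f_c$ and $g_c$ consists of the parabolas
${\sf h}=h_\lambda({\sf j})$ for $\lambda\in\cI$ and the $p(p-1)/2$ points
$$\bigl(h_{r,0}(Q),Q\bigr),\qquad 1\leq r\leq p-1,\quad
Q/a\in\{r-1,r-3,\dots,1-r\}.$$
\end{enumerate}
\end{fct}

The parabolas are distinct. The points lie on none of them, since $s/a\notin\ZZ$ for
$1\leq s\leq p'-1$.

\begin{prp}\label{bezout}\mbox{}
\begin{enumerate}
\item The greatest common divisor of $f_c$ and $g_c$ is
$\prod_{\lambda\in\cI}({\sf h}-h_\lambda({\sf j}))$.
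\item For some $\ell\geq1$, the ideal $I_c$ contains a vector of weight $2\ell$ in which
the PBW monomial $L_{-2}^{\ell}\mathbf{1}$ has a non-zero coefficient.
\end{enumerate}
\end{prp}

\begin{proof}
The class of a vector of weight $N$ has degree at most $N$. Its part of degree $N$ is
obtained by keeping only the PBW monomials in $L_{-2}$ and $J_{-1}$.

Write $f_c=\Pi f$ and $g_c=\Pi\tilde f$ with $f$ and $\tilde f$ coprime.
By Fact \ref{zhu} (2), $\Pi$ is a product of positive powers of all the polynomials
${\sf h}-h_\lambda({\sf j})$. Hence $\deg\Pi\geq(p-1)(p'-1)$, and therefore
$\deg f\leq p-1$ and $\deg\tilde f\leq p$.
Both $f$ and $\tilde f$ vanish at the $p(p-1)/2$ isolated points.

Substitute ${\sf h}=y^2+\kappa$ with a generic constant $\kappa$.
We obtain two curves in the $(y,{\sf j})$-plane, without common component and of degrees
at most $p-1$ and $p$, which meet in at least $p(p-1)$ points.
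By B\'ezout's theorem all the degree bounds are equalities, and the curves do not meet at
infinity. The equality for $\deg\Pi$ is (1).
As there is no intersection at infinity, the top degree part of $f$ or of $\tilde f$ is
non-zero at $({\sf h},{\sf j})=(1,0)$. So is the top degree part of $\Pi$.
Thus one of the two vectors in Fact \ref{zhu} (1) satisfies (2).
\end{proof}

Compare the examples computed in \cite{EG}.

\subsection{Fusion with typical modules}\label{secfus}

The ring $\mathcal{K}$ has the basis $[\lambda]$, $\lambda\in\cI$, with unit $[1,1]$.
We put $[r,0]=[r,p']=0$. The characters of $\mathcal{K}$ are labelled by
$\mu=(m_1,m_2)\in\cI$, and
\begin{align*}
\chi_\mu([r,s])&=(-1)^{(r-1)m_2+(s-1)m_1}
\frac{\sin(\pi arm_1)\,\sin(\pi sm_2/a)}{\sin(\pi am_1)\,\sin(\pi m_2/a)},\\
S_\mu^2&=\frac{8}{pp'}\sin^2(\pi am_1)\,\sin^2(\pi m_2/a).
\end{align*}
Let $\varepsilon(y)$ be the coefficient of the unit in $y\in\mathcal{K}$.
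Then $\varepsilon([\lambda][\lambda'])=\delta_{\lambda,\lambda'}$, and the orthogonality
of the Virasoro $S$-matrix gives
\begin{equation}\label{orth}
\varepsilon=\sum_\mu S_\mu^2\chi_\mu,\qquad
\sum_\lambda\chi_\mu([\lambda])\chi_\nu([\lambda])=\delta_{\mu,\nu}S_\mu^{-2}.
\end{equation}
We extend $\varepsilon$ and $\chi_\mu$ linearly over the powers of $x$.

\begin{dfn}
For simple modules, with $P_{\lambda,Q}$ typical, we set
$$[P_{\lambda,Q}]:=x^Q\,\Theta\,[\lambda],\qquad
[\cL(r,s)^\theta]:=x^{2a(j_{r,s}-\theta)}\bigl([r,s+1]+x^{-1}[r,s]\bigr).$$
For any weight module $M$, we define $[M]$ as the sum over its composition factors.
\end{dfn}

Note that $[L_c]=1$ and $[M^\theta]=x^{-2a\theta}[M]$.
The following is all that we need from the genus zero theory.
Its translation from the affine side is recalled in Appendix \ref{appA}.

\begin{fct}[\cite{ACK,C1,CMY,C2,NORW}]\label{fusion}\mbox{}
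\begin{enumerate}
\item Weight modules have finite length, and typical modules are projective and
injective among them. In particular, a highest weight $L_c$-module with typical simple
quotient is simple.
\item Let $M$ be a weight module, and let $P_{\lambda,Q}$ and $P_{\lambda',Q'}$ be
typical. The dimension of the space of logarithmic intertwining operators of type
$\binom{P_{\lambda',Q'}}{M\ \ P_{\lambda,Q}}$ is the coefficient of $x^{Q'-Q}$ in
$\varepsilon([M][\lambda][\lambda'])$.
\end{enumerate}
\end{fct}

\section{Conformal blocks}

In this section the genus is arbitrary, and the $M_i$ are smooth $\mf{ns}_2$-modules on
which the span $\mf{ns}_{\geq0}$ of the non-negative modes acts locally finitely.

\subsection{Definition}\label{secdef}

Put $\cN_+:=\cN$ and $\cN_-:=T_C\otimes\cN^{-1}$.
At each $x_i$ choose a coordinate $z_i$ and frames of $\cN_\pm$ whose product is
$\partial_{z_i}$.
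For a sheaf $\mathcal{F}$, let $\Gamma(\mathcal{F})$ be the space of meromorphic sections
with poles only at the marked points.
For $\alpha\in\Gamma(\cN_\pm)$, let $G^\pm[\alpha]$ be the sum of the operators defined
by its expansions at the $x_i$. It acts on $M:=M_1\otimes\cdots\otimes M_n$.
We use $L[\xi]$ and $J[f]$ in the same way.

\begin{dfn}
The space of \emph{coinvariants} is
$$H(C,\cN):=M\big/\bigl(G^+[\Gamma(\cN_+)]M+G^-[\Gamma(\cN_-)]M\bigr).$$
A \emph{conformal block} is a linear functional on it.
\end{dfn}

By \eqref{LG}, a change of coordinates and frames is implemented on $M$ by exponentials
of even non-negative modes. It therefore gives an isomorphic space.

The even Ward identities follow from the odd ones.
Let $\mf{g}$ be the span of the $G^\pm[\alpha]$ and their anticommutators, regarded as
formal sums of modes and scalars. Then $H(C,\cN)=M/\mf{g}M$.

\begin{lem}\label{lie}\mbox{}
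\begin{enumerate}
\item The space $\mf{g}$ is a Lie superalgebra containing no non-zero scalar.
Through \eqref{LG}, its even part is isomorphic to the Lie algebra of differential
operators of order at most one on $\Gamma(\cN_+)$.
In particular, $\mf{g}$ contains $J[f]+(\text{scalar})$ for every $f\in\Gamma(\cO)$, and
$L[\xi]+(\text{modes of }J)+(\text{scalar})$ for every $\xi\in\Gamma(T)$.
\item Suppose that $C$ has an atlas with M\"obius transition maps, and that $\cN_\pm$
are the twists of a square root of $T_C$ by mutually inverse flat line bundles.
Take the coordinates and frames from these data.
Then $\mf{g}$ is spanned by the $G^\pm[\alpha]$, $J[f]$, and $L[\xi]$ for global
$\alpha$, $f$, and $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{GG} and \eqref{LG}, the element $[G^+[\alpha],G^-[\beta]]$ acts on sections by
$$\tilde\alpha\mapsto2\beta(\alpha'\tilde\alpha-\alpha\tilde\alpha'),\qquad
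\tilde\beta\mapsto2\alpha(\beta'\tilde\beta-\beta\tilde\beta').$$
These Wronskians are globally defined, so $\mf{g}$ is closed under brackets.

The curve with its marked points removed is affine.
Hence the products $\alpha\beta$ span $\Gamma(T)$, and the functions $\alpha\beta f'$
with $f\in\Gamma(\cO)$ span $\Gamma(\cO)$. Moreover,
$$\bigl[G^+[f\alpha],G^-[\beta]\bigr]-\bigl[G^+[\alpha],G^-[f\beta]\bigr]
=2J[\alpha\beta f']+(\text{scalar}).$$
Thus every differential operator of order at most one occurs.

Suppose that $\sum_k[G^+[\alpha_k],G^-[\beta_k]]$ gives the zero differential operator.
Then $\sum\alpha_k\beta_k$, $\sum\alpha_k'\beta_k$, and $\sum\alpha_k\beta_k'$ vanish in
every chart. It follows that $\sum\alpha_k'\beta_k'\,dz$ does not depend on the chart.
The sum of its residues is zero, and so is the scalar term in \eqref{GG}.
This proves (1).

In the situation of (2), the function $\alpha'\beta-\alpha\beta'$ and the form
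$\alpha''\beta\,dz$ are global. So (2) follows from \eqref{GG} and (1).
\end{proof}

\subsection{Null fields and induced modules}

The next two lemmas adapt standard arguments (cf.\,\cite{TUY,Be,FB}).

\begin{lem}\label{null}
If $M_1$ is an $L_c$-module, then every conformal block $\varphi$ factors through the
tensor product of the largest $L_c$-module quotients of the $M_i$.
\end{lem}

\begin{proof}
We may take the coordinates from one rational function $z$ that is regular and
unramified at all the $x_i$. We may likewise take the frames from one rational section
of $\cN_+$. Fix $w\in M$ and signs $\epsilon_1,\dots,\epsilon_m$. Consider
$$\Psi:=\prod_{k<l}\bigl(z(y_k)-z(y_l)\bigr)^3\,
\varphi\bigl(G^{\epsilon_1}(y_1)\cdots G^{\epsilon_m}(y_m)w\bigr).$$
Here each $y_k$ lies in the formal neighbourhood of some $x_i$, and the corresponding
field acts on $M_i$.
By locality the fields can be reordered up to sign, so the pole order of $\Psi$ is
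bounded in each variable.
Move the $k$-th field to the left. The invariance of $\varphi$ and the strong residue
theorem show that $\Psi$ is rational in $y_k$, with poles bounded by a fixed divisor.
Hence $\Psi$ is the expansion of a single element of $\CC(C)^{\otimes m}$.

The fields $G^\pm$ generate $V_c$. Thus each $Y(v,z)$ is a linear combination of
derivatives of products as above, restricted to the diagonal, by a formula independent
of the module. So the series $\varphi(Y_{M_i}(v,z)w)$ are the expansions at the $x_i$ of
one rational function on $C$.
For $v\in I_c$ the expansion at $x_1$ is zero, and hence all of them are zero.
\end{proof}

The proof also shows that a conformal block satisfies the Ward identities of all fields.
In particular, let $C=\mathbb{P}^1$, $\cN_\pm=\cO(1)$, and $n=3$.
Then conformal blocks of weight modules are $P(1)$-intertwining maps.
By \cite{HLZ} they correspond bijectively to logarithmic intertwining operators of type
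$\binom{M_3'}{M_1\ M_2}$.

Let $\mf{p}$ be either $\mf{ns}_{\geq0}$ or the span of the modes that annihilate the
vacuum. Add a marked point $y$, and let $\mf{g}'$ be the resulting Lie superalgebra.
Let $\mf{g}_{\mf{p}}\subset\mf{g}'$ consist of the elements whose modes at $y$ lie in
$\mf{p}$.

\begin{lem}\label{ind}
For a finite-dimensional smooth $\mf{p}$-module $W$, the natural map
$$(M\otimes W)/\mf{g}_{\mf{p}}(M\otimes W)\to
(M\otimes\Ind W)/\mf{g}'(M\otimes\Ind W)$$
is bijective. The same holds with several added points.
In particular, if $M_1$ is an $L_c$-module, inserting $L_c$ at a new point does not
change the coinvariants.
\end{lem}

\begin{proof}
Since $C\setminus\{x_1,\dots,x_n\}$ is affine, Lemma \ref{lie} (1) shows that
$\mf{g}'/\mf{g}_{\mf{p}}$ is the quotient of $\mf{ns}_2$ by $\mf{p}$ and the centre.
By the PBW theorem, $M\otimes\Ind W$ is induced from the $\mf{g}_{\mf{p}}$-module
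$M\otimes W$. This gives the bijection.
For $\Ind W=V_c$ we have $\mf{g}_{\mf{p}}=\mf{g}$, again by Lemma \ref{lie} (1).
Lemma \ref{null} then allows us to replace $V_c$ by $L_c$.
\end{proof}

\section{Coinvariants over the Picard variety}

From now on $g\geq1$, and the $M_i$ are weight modules.

\subsection{The $D$-module structure}\label{secD}

Let $B$ be a point or a small closed disc. Let $U\subset\CC^g$ be a small closed polydisc
with coordinates $u_1,\dots,u_g$, and put $\partial_k:=\partial/\partial u_k$.
We denote by $R$ the ring of functions holomorphic near $B\times U$.
It is a Noetherian domain \cite{Fr}, and so is
$D:=R\langle\partial_1,\dots,\partial_g\rangle$.
When $B$ is a point, we write $D_U$ and $H_U$ for $D$ and for the module $H$ below.

Consider a family $\cC$ of smooth pointed curves with coordinates over $B$, pulled back
to $B\times U$. Let $\cN$ be a line bundle on it, with frames, such that
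$U\to\Pic(\cC_b)$ is a local isomorphism for each $b\in B$.
By relative GAGA we may regard $\cC$ as a projective scheme over $R$.
The $R$-modules $\Gamma(\mathcal{F})$ commute with base change, and Lemma \ref{lie} holds
over $R$ with the same proof. We put
$$H:=(R\otimes M)/\mf{g}(R\otimes M).$$
Its fibres are the spaces of coinvariants.

On the complement of the marked points, $\cN_+$ admits a connection in the directions
$\partial_k$. In the frames it has the form $\partial_k+f^k$ with
$f^k\in\bigoplus_iR(\!(z_i)\!)$, and the induced connection on $\cN_-$ is
$\partial_k-f^k$. By \eqref{LG}, the operators
$$\nabla_k:=\partial_k+J[f^k]$$
normalize $\mf{g}$ and so act on $H$. The classes of the $f^k$ in
\begin{equation}\label{H1}
H^1(\cC,\cO)=\bigoplus_iR(\!(z_i)\!)\Big/\Bigl(\Gamma(\cO)+\bigoplus_iR[\![z_i]\!]\Bigr)
\end{equation}
are the Kodaira--Spencer classes, up to sign. Hence they form a basis.

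The curvature of the connection lies in $\Gamma(\cO)$.
By Lemma \ref{lie}, $[\nabla_k,\nabla_l]$ is therefore congruent modulo $\mf{g}$ to a
unique element of $R$. These elements form a closed $2$-form by the Jacobi identity.
After adding suitable functions to the $\nabla_k$, they commute on $H$, and $H$ becomes
a $D$-module.
Other choices of connection, coordinates, and frames change this module only by an
isomorphism and an automorphism of $D$.

\subsection{Finiteness}\label{secfin}

Give the modes of $J$, $G^\pm$, and $L$ the degrees $1$, $\frac32$, and $2$.
Brackets lower the degree by at least $1$.
Choose in each $M_i$ a finite-dimensional generating subspace stable under
$\mf{ns}_{\geq0}$.
Let $F_mM$ be obtained from the tensor product of these subspaces by applying products
of modes of total degree at most $m$.
We write $F_mH$ and $F_mH(C,\cN)$ for the induced filtrations.

The symbols $\bar J_m,\bar G^\pm_r,\bar L_m$ at the various points supercommute on
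$\gr M$. Those with non-negative index act by zero.
The operator $\nabla_k$ has degree $1$, and its symbol $\eta_k:=\bar J[f^k]$ is
$R$-linear.

\begin{prp}\label{finite}
The $R[\eta_1,\dots,\eta_g]$-module $\gr H$ is finitely generated.
In particular, $H$ is a finitely generated $D$-module.
\end{prp}

\begin{proof}
Let $E$ be the quotient of $R\otimes\gr M$ by the action of the symbols
$$\bar J[f],\quad\bar L[\xi],\quad\bar G^\pm[\alpha]\qquad
(f\in\Gamma(\cO),\ \xi\in\Gamma(T),\ \alpha\in\Gamma(\cN_\pm)).$$
By Lemma \ref{lie} (1), $\gr H$ is a quotient of $E$ as an $R[\eta]$-module.
By the graded Nakayama lemma, it suffices to show that $E':=E/\sum_k\eta_kE$ is finitely
generated over $R$.

By \eqref{H1}, every $\bar J_m$ acts by zero on $E'$.
Modulo global sections, the negative modes of $L$ and $G^\pm$ span $H^1(\cC,T(-X))$ and
$H^1(\cC,\cN_\pm(-X))$, where $X:=x_1+\dots+x_n$. These $R$-modules are finitely
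generated. So $E'$ is finitely generated over an $R$-algebra generated by finitely many
of the $\bar L_m$ and $\bar G^\pm_r$.
The odd generators generate a nilpotent ideal. It thus suffices to show that each
$\bar L_m$ is nilpotent on the quotient of $\gr M$ by all the $\bar J$ and $\bar G^\pm$.

Take $v\in I_c$ as in Proposition \ref{bezout} (2).
The field $Y(v,z)$ vanishes on each $M_i$ and has degree at most $2\ell$.
In degree $2\ell$, only the monomials in $L_{-2}$, $J_{-1}$, and $G^\pm_{-3/2}$
contribute. Hence on the quotient in question we have
$$\Bigl(\sum_{m<0}\bar L_mz^{-m-2}\Bigr)^{\ell}=0$$
at each marked point.
Over a commutative ring, the coefficients of a nilpotent Laurent series are nilpotent.
This completes the proof.
\end{proof}

By Grothendieck's generic freeness, we obtain the following.

\begin{cor}\label{generic}
There is a non-zero $b\in R$ such that every $\gr_mH$ becomes a projective module of
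finite rank over $R[b^{-1}]$.
\end{cor}

\subsection{Deformation invariance}

\begin{prp}\label{const}\mbox{}
\begin{enumerate}
\item For a family as in \S\ref{secD}, the rank of $H$ equals the rank of $H_U$ for each
curve $\cC_b$.
\item The rank of $H_U$ depends only on $g$, $d$, and $M_1,\dots,M_n$.
\item It does not change when $L_c$ is inserted at a new point.
\item It does not change when $(d,M_1)$ is replaced by $(0,M_1^{d})$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $s$ be a coordinate on $B$ centred at $b$. It is central in $D$.
By Lemma \ref{ore} (2), it suffices to show that $s$ is injective on $H$.

The $R$-algebra $\Gamma(\cO)$ is smooth, and $\Gamma(\cN_+)$ is projective over it.
Hence $\partial_s$ lifts to a derivation of this pair, and then acts on $\Gamma(\cN_-)$
as well. Expand the lift at the marked points. By \eqref{LG} we obtain an operator
$\nabla=\partial_s+L[\xi]+J[f]$ that normalizes $\mf{g}$, where $\xi$ and $f$ are tuples
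of Laurent series. On $H$ it satisfies $[\nabla,s]=1$.

Since $H$ is Noetherian, $\ker s^m=\ker s^{m+1}$ for some $m$.
If $sw=0$, then $s^m\nabla^mw=(-1)^mm!\,w$.
Thus $\nabla^mw$ lies in $\ker s^{m+1}=\ker s^m$, and $w=0$.

(2) By Lemma \ref{ore} (1), shrinking $B\times U$ does not change the rank.
So by (1) the rank is locally constant on the moduli space of pointed curves with a line
bundle. This space is connected for fixed degree.

(3) Choose the $f^k$ regular at the new point.
Then $w\mapsto w\otimes\mathbf{1}$ defines a $D_U$-linear map between the two modules.
It is surjective, because sections with prescribed poles at the new point remove all
creation operators there.
By Lemma \ref{ind} it is bijective on every fibre.
By Corollary \ref{generic}, both modules become projective after inverting a non-zero
function, and then the kernel vanishes. So the kernel is torsion.

(4) Replacing $\cN$ by $\cN(\theta x_1)$ multiplies the expansions at $x_1$ of sections
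of $\cN_\pm$ by $z_1^{\pm\theta}$. This has the same effect as replacing $M_1$ by
$M_1^\theta$, and it changes the $\nabla_k$ only by functions.
\end{proof}

\section{Factorization}\label{secdeg}

\subsection{The degenerating family}

Let $\mathsf{G}$ be a connected trivalent graph with $n$ legs and first Betti number $g$,
in which every internal edge lies on a cycle.
For example, take a cycle with $2g-2+n$ vertices, attach the legs to $n$ of them, and
join the others in pairs.
Such graphs describe the pants decompositions without separating curves.
Each vertex has at most one leg, so $2g-2$ vertices have none.
Fix a spanning tree, and let $e_1,\dots,e_g$ be the remaining internal edges.
We write each internal edge as an ordered pair $e=(h,h')$ of half-edges, and
$e_k=(h_k,h_k')$.

For each vertex $v$ take a copy of $\mathbb{P}^1$ with three points, labelled by the
half-edges and the leg at $v$, and put $\cN_\pm=\cO(1)=T^{1/2}$ on it.
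If $v$ has the $i$-th leg, that point is marked and carries $M_v:=M_i$.
Otherwise we mark a fourth point and put $M_v:=L_c$ there.
In this section $M:=\bigotimes_vM_v$.
At all these points we use M\"obius coordinates $z$, with disjoint closed unit discs, and
frames $\partial_z^{1/2}$.

Let $B$ be a small disc around $q=0$. Put $t_{e_k}:=\exp(u_k)$, and $t_e:=1$ on the tree.
For each edge $e=(h,h')$ we glue by
$$z_hz_{h'}=q^2,\qquad
\partial_{z_h}^{1/2}=\sqrt{-1}\,t_e^{\pm1}\,q^{-1}z_{h'}\,\partial_{z_{h'}}^{1/2}
\quad\text{in }\cN_\pm.$$
For $q\neq0$ this gives a smooth curve of genus $g$, with $d=0$, as in
Lemma \ref{lie} (2).
A section of $\cO$, $T$, or $\cN_\pm$ is a tuple of sections on the components whose
Laurent coefficients satisfy, respectively,
\begin{equation}\label{match}
f^{h'}_{-m}=q^{2m}f^h_m,\qquad
\xi^{h'}_{-m}=-q^{2m}\xi^h_m,\qquad
\alpha^{h'}_{-r}=\sqrt{-1}\,t_e^{\pm1}q^{2r}\alpha^h_r.
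\end{equation}

We extend the sheaves across $q=0$ by requiring all these coefficients to be holomorphic
in $(q,u)$. Near a node, $T$ is then generated by $z_h\partial_{z_h}$, and $\cN_\pm$ by
$z_h\partial_{z_h}^{1/2}$ and $z_{h'}\partial_{z_{h'}}^{1/2}$.
The sheaves are coherent and flat over $B\times U$, and the coefficient of index $-m<0$
of any section is divisible by $q^{2m}$.
Every component of the special fibre has a marked point, so the modules
$\Gamma(\mathcal{F})$ commute with base change.

For this family, let $\mf{g}$ be the $R$-span of all $G^\pm[\alpha]$, $J[f]$, and
$L[\xi]$ with $\alpha$, $f$, $\xi$ global, and put $H:=(R\otimes M)/\mf{g}(R\otimes M)$.
By Lemma \ref{lie} (2), this agrees with the earlier definition away from $q=0$.

Choose a tuple of functions $f^k$, independent of $u$ and with poles at the marked
points, which satisfies \eqref{match} except that its constant terms obey
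$$(f^k)^{h_k}_0-(f^k)^{h_k'}_0=1.$$
It exists because $H^1(\cO(mX))=0$ for large $m$, where $X$ is the divisor of marked
points. Differentiating \eqref{match} shows that $\partial_k\pm f^k$ preserves
$\Gamma(\cN_\pm)$.
The form $df^k$ is global and has zero period around every neck.
By \eqref{LG}, \eqref{JJ}, and the residue theorem, the operators
$\nabla_k:=\partial_k+J[f^k]$ therefore normalize $\mf{g}$ and commute.

At $q=0$, the polar parts of the $f^k$ form a basis of $H^1(\cO)$.
Indeed, a linear relation would give a function that is constant on each component and
jumps only along the $e_k$, and such a function is constant.
After shrinking $B$, they form a basis over $R$.
The proof of Proposition \ref{finite} now applies without change, so $H$ is a finitely
generated $D$-module.

\subsection{The special fibre}

The specialization $\mf{g}_0$ of $\mf{g}$ at $q=0$ does not depend on $u$.
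It consists of the tuples of sections having only non-negative modes at the half-edges,
with $f_0^{h'}=f_0^h$ and $\xi_0^{h'}=-\xi_0^h$.
Put $N:=M/\mf{g}_0M$, and let $\mathsf{Q}_k$ be the operator $J[f^k|_{q=0}]$ on $N$. Then
\begin{equation}\label{special}
H/qH=\cO(U)\otimes N=D_U\otimes_{\CC[\partial_1,\dots,\partial_g]}N,
\end{equation}
where $\partial_k$ acts on $N$ as $\mathsf{Q}_k$.
By the proof of Proposition \ref{finite}, $N$ is finitely generated over
$\CC[\mathsf{Q}_1,\dots,\mathsf{Q}_g]$.
For $Q\in\CC^g$, let $\mathcal{B}(Q)$ be the finite-dimensional space of functionals
$\varphi$ on $N$ with $\varphi\circ\mathsf{Q}_k=Q_k\varphi$ for all $k$.
Below, ``very general'' means outside a countable union of proper algebraic subsets.

A \emph{labelling} assigns to each internal half-edge $h$ a pair
$(\lambda_h,Q_h)\in\cI\times\CC$, with
$$\lambda_{h'}=\lambda_h,\qquad Q_{h'}=-Q_h,\qquad Q_{h_k}=-Q_k.$$
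Given a labelling, let $\mathcal{B}_v$ be the space of three-point blocks at $v$, with
$P_{\lambda_h,Q_h}$ at each half-edge $h$ and with $M_i$ at the leg if there is one.

\begin{prp}\label{nodal}
For very general $Q$, restriction to the highest weight vectors gives
$$\mathcal{B}(Q)\simeq\bigoplus_{\text{labellings}}\ \bigotimes_v\mathcal{B}_v,$$
and only typical modules occur in the non-zero summands.
The dimension of this space is $\Ver_{g,0}(M_1,\dots,M_n)$.
\end{prp}

\begin{proof}
Let $\mf{g}_+\subset\mf{g}_0$ consist of the sections having only positive modes at the
half-edges. Then $Z:=M/\mf{g}_+M$ is a tensor product over the vertices.
For each half-edge $h$, choose a function and a vector field on its component which have
only non-negative modes at the half-edges, with zero mode $-1$ at $h$ and $0$ at the
others. They define commuting operators $\mathsf{J}^h$ and $\mathsf{L}^h$ on $Z$.
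The space $N$ is the quotient of $Z$ by the images of all
$\mathsf{J}^h+\mathsf{J}^{h'}$ and $\mathsf{L}^h-\mathsf{L}^{h'}$, and
$\mathsf{Q}_k=-\mathsf{J}^{h_k}$ on $N$.

The constant function on the component $v$ shows that $-\sum_{h\in v}\mathsf{J}^h$ is
the action of $J_0$ on $M_v$. This operator is diagonalizable and has countably many
eigenvalues.
On $N$, every $\mathsf{J}^h$ is an integral linear combination of these vertex sums and
the $\mathsf{Q}_k$. Hence $\mathsf{J}^h$ is diagonalizable on $\mathcal{B}(Q)$, with
eigenvalues in $\ell_h(Q)+\Sigma$.
Here $\Sigma$ is a fixed countable set, and $\ell_h$ is the linear form that gives the
flow through $h$ of the circulation determined by $Q$.
Since $h$ lies on a cycle, $\ell_h\neq0$. So all these eigenvalues are very general.

Let $W_h$ be the finite-dimensional algebra by which $\CC[\mathsf{L}^h,\mathsf{J}^h]$
acts on $\mathcal{B}(Q)$. We regard it as an $\mf{ns}_{\geq0}$-module on which $L_0$ and
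$J_0$ act as $\mathsf{L}^h$ and $\mathsf{J}^h$, and the positive modes by zero.
By Lemma \ref{ind}, each $\varphi\in\mathcal{B}(Q)$ extends to a conformal block on the
components, with $\Ind W_h$ at $h$.
Each component carries an $L_c$-module, so Lemma \ref{null} applies.
It shows that $f_c(\mathsf{L}^h,\mathsf{J}^h)$ and $g_c(\mathsf{L}^h,\mathsf{J}^h)$
annihilate $\varphi$.
By Proposition \ref{bezout} (1), $\mathsf{L}^h$ is therefore diagonalizable, with
eigenvalues among the $h_\lambda(Q_h)$ where $\mathsf{J}^h=Q_h$.

Thus $\mathcal{B}(Q)$ is a sum of joint eigenspaces, indexed by labellings.
By Lemma \ref{ind}, each of them is a tensor product over $v$ of spaces of blocks with
Verma modules at the half-edges.
By Lemma \ref{null} and Fact \ref{fusion} (1), we may replace these by the typical
modules $P_{\lambda_h,Q_h}$. By Lemma \ref{ind}, we may then remove the fourth points.
Conversely, every element of $\bigotimes_v\mathcal{B}_v$ restricts to such a joint
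eigenfunctional. This proves the decomposition.

It remains to count. Put $y_v:=[M_i]$ if $v$ has the $i$-th leg, and $y_v:=\Theta$
otherwise. Let $\sigma_v:=\sum_{h\in v}Q_h$. By Fact \ref{fusion} (2),
$\dim\mathcal{B}_v$ is the coefficient of $x^{-\sigma_v}$ in
$\varepsilon\bigl(y_v\prod_{h\in v}[\lambda_h]\bigr)$.
For fixed $Q$, the charges on the tree correspond bijectively to the families
$(\sigma_v)$ with $\sum_v\sigma_v=0$. Hence $\dim\mathcal{B}(Q)$ is the constant term of
$$\sum_{(\lambda_e)}\ \prod_v\varepsilon\Bigl(y_v\prod_{h\in v}[\lambda_h]\Bigr).$$
Now apply \eqref{orth}. Each vertex contributes a factor $S_\mu^2\chi_\mu(y_v)$.
Each edge contributes $S_\mu^{-2}$ and forces its two ends to have the same $\mu$.
There are $g-1$ more internal edges than vertices, so the sum equals
$\sum_\mu S_\mu^{2-2g}\chi_\mu\bigl(\Theta^{2g-2}[M_1]\cdots[M_n]\bigr)$.
\end{proof}

\subsection{Sewing}

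We let $D$ act on $\cO(U)[\![q]\!]$ by Taylor expansion in $q$.
A \emph{formal conformal block} is a $D$-linear map $H\to\cO(U)[\![q]\!]$.

\begin{prp}\label{sew}
Let $Q$ be very general. For every $\varphi\in\mathcal{B}(Q)$ there is a formal conformal
block $\Phi$ with
$$\Phi(w)\equiv\exp(Q\cdot u)\,\varphi(w)\pmod q\qquad(w\in M).$$
\end{prp}

\begin{proof}
By Proposition \ref{nodal}, we may assume that $\varphi$ is the restriction of a tensor
product $\tilde\varphi$ of blocks on the components.
The assignment
$$\gamma\colon\quad L_m\mapsto-L_{-m},\quad J_m\mapsto J_{-m},\quad
G^\pm_r\mapsto\sqrt{-1}\,G^\pm_{-r}$$
defines an automorphism of $\mf{ns}_2$ that reverses the sign of the central element.
For an edge $e=(h,h')$, the module $P_{\lambda_{h'},Q_{h'}}$ is the graded dual of
$P_{\lambda_h,Q_h}$, with the action twisted by $\gamma^{-1}$.
So the completed tensor product of these modules contains a canonical element
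$\Omega_e^0$ annihilated by $A\otimes1+1\otimes\gamma(A)$ for every mode $A$.
Its lowest term is the product of the highest weight vectors. Put
$$\Omega_e:=\Bigl(q^{2(L_0-h_{\lambda_h}(Q_h))}\,t_e^{-J_0}\otimes1\Bigr)\Omega_e^0,
\qquad\Phi(w):=\tilde\varphi\Bigl(w\otimes\bigotimes_e\Omega_e\Bigr).$$
This is a power series in $q$ with the required constant term. We extend $\Phi$
linearly over $R$.

By construction $\Omega_e$ is annihilated by
\begin{gather*}
J_m\otimes1+q^{2m}\otimes J_{-m},\qquad L_m\otimes1-q^{2m}\otimes L_{-m},\\
G^\pm_r\otimes1+\sqrt{-1}\,t_e^{\pm1}q^{2r}\otimes G^\pm_{-r}.
\end{gather*}
Take a global section of $\cO$, $T$, or $\cN_\pm$.
On each component, its Taylor coefficients in $q$ are rational sections with poles only
at the marked point and the half-edges.
So the Ward identity for $\tilde\varphi$ applies order by order in $q$.
By \eqref{match}, the contributions of the two halves of each edge cancel on $\Omega_e$.
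Hence $\Phi$ vanishes on $\mf{g}(R\otimes M)$.

The same computation for $f^k$ leaves a single term, namely $J_0\otimes1$ acting on
$\Omega_{e_k}$. Since $(J_0\otimes1)\Omega_{e_k}=-\partial_k\Omega_{e_k}$, we obtain
$\Phi(J[f^k]w)=\partial_k\Phi(w)$ for $w\in M$. Thus $\Phi$ is $D$-linear.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main1} and \ref{Main3}]
Put $\rho:=\Ver_{g,0}(M_1,\dots,M_n)$.
By Proposition \ref{nodal}, $N$ has rank $\rho$ over $\CC[\mathsf{Q}]$.
By \eqref{special} and Lemma \ref{ore},
$$\rank H\leq\rank(H/qH)=\rho.$$

Choose $w_1,\dots,w_\rho\in M$ whose images form a basis of $N$ over $\CC(\mathsf{Q})$.
For very general $Q$ they give a basis of the dual of $\mathcal{B}(Q)$.
Suppose that $\sum_iA_iw_i$, with $A_i\in D$ not all zero, is annihilated by all the
formal blocks of Proposition \ref{sew}.
Since $\cO(U)[\![q]\!]$ has no $q$-torsion, we may divide by a power of $q$ and assume
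that the reductions $A_i^0(u,\partial)$ modulo $q$ are not all zero.
Taking constant terms gives
$$\sum_iA_i^0(u,Q)\,\varphi(w_i)=0\qquad\text{for all }\varphi\in\mathcal{B}(Q).$$
Hence $A_i^0(u,Q)=0$ for all $i$ and very general $Q$. This forces $A_i^0=0$, a
contradiction.

So the $w_i$ are $D$-linearly independent even modulo the common kernel of the formal
blocks. It follows that $\rank H=\rho$ and that this kernel is torsion.
Together with Propositions \ref{nodal} and \ref{sew}, this proves Theorem \ref{Main3}.

Now restrict to a disc in $B$ that avoids $q=0$. By Lemma \ref{ore} (1) the rank is still
$\rho$, and we have a family of smooth curves as in \S\ref{secD}.
Proposition \ref{const} (1)--(3) gives the rank formula of Theorem \ref{Main1} for $d=0$
and every smooth curve.
The general case follows from Proposition \ref{const} (4), since
$[M_1^d]=x^{-2ad}[M_1]$. Finite generation is Proposition \ref{finite}.
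\end{proof}

\section{Applications}

\subsection{Application 1: Growth of coinvariants}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $B$ be a point, and take $b$ as in Corollary \ref{generic}.
After inverting $b$, each $F_mH_U$ is a direct summand of $H_U$.
So if $b(\cN)\neq0$, the dimension of $F_mH(C,\cN)$ is the rank of $F_mH_U$ over
$\cO(U)$.
By Proposition \ref{finite} and the theory of Hilbert polynomials, this rank is
$\rho\,m^g/g!+O(m^{g-1})$, where $\rho$ is the rank of $\gr H_U$ over $\cO(U)[\eta]$.
The filtration is good, so $\rho=\rank H_U$. Now apply Theorem \ref{Main1}.
\end{proof}

\subsection{Application 2: Explicit formulas}

The next statements follow from Theorem \ref{Main1} and \eqref{orth}.

\begin{cor}\mbox{}
\begin{enumerate}
\item The rank is additive on short exact sequences in each $M_i$.
\item Let $g\geq2$, and let $Q$ be such that every $P_{\lambda,Q}$ is typical. Then
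$$\Ver_{g,d}(M_1,\dots,M_n)=\sum_{\lambda\in\cI}
\Ver_{g-1,d}(M_1,\dots,M_n,P_{\lambda,Q},P_{\lambda,-Q}).$$
\item For the vacuum module and $d=0$, the rank is
$$\sum_{(m_1,m_2)\in\cI}
\left(\frac{pp'}{8\sin^2(\pi am_1)\sin^2(\pi m_2/a)}\right)^{g-1}
\sum_{k=0}^{g-1}\binom{2g-2}{2k}\binom{2k}{k}
\Bigl(2\cos\frac{\pi m_2}{a}\Bigr)^{2g-2-2k},$$
with the convention $0^0=1$.
\end{enumerate}
\end{cor}

\begin{ex}
The first values in (3) are as follows.
$$\begin{array}{c|c|cccc}
(p,p')&c&g=1&g=2&g=3&g=4\\\hline
(3,2)&-1&1&2&6&20\\
(2,3)&-6&1&3&19&141\\
(5,2)&3/5&2&10&90&1000\\
(3,4)&-5&3&36&1112&42144
\end{array}$$
In genus one the rank is the number of parabolas in the spectrum of Zhu's algebra.
For $p'=2$ it is $\binom{2g-2}{g-1}$ times the Verlinde number of the $(p,2)$ Virasoro
minimal model.
\end{ex}

\appendix

\section{Fusion rules from the affine side}\label{appA}

Consider weight modules of the simple affine vertex algebra of $\mf{sl}_2$ at level
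$k=-2+a^{-1}$.
Let $\mathcal{E}_\lambda$ denote a relaxed highest weight module with label
$\lambda\in\cI$. We suppress the class of its $\mf{sl}_2$-weights, which in a fusion
product is fixed by conservation of weight.
Let $\mathcal{D}_{r,s}$ be the simple module of highest weight $2j_{r,s}$, and let
$\sigma$ be the spectral flow that adds $k$ to the weights.

The simple relaxed modules are projective and injective \cite{ACK}, and the fusion
product is exact by rigidity \cite{CMY,NORW}.
The Grothendieck fusion rules conjectured in \cite{CR} and proved in \cite{C2}
(see also \cite{NORW}) include
\begin{align*}
\mathcal{E}_\lambda\times\mathcal{E}_{\lambda'}
&=\sum_\nu\varepsilon([\lambda][\lambda'][\nu])
(\sigma\mathcal{E}_\nu+\sigma^{-1}\mathcal{E}_\nu)
+\sum_\nu\varepsilon([1,2][\lambda][\lambda'][\nu])\,\mathcal{E}_\nu,\\
\mathcal{D}_{r,s}\times\mathcal{E}_{\lambda'}
&=\sum_\nu\varepsilon([r,s+1][\lambda'][\nu])\,\mathcal{E}_\nu
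+\sum_\nu\varepsilon([r,s][\lambda'][\nu])\,\sigma\mathcal{E}_\nu.
\end{align*}

The Kazama--Suzuki functors $\Omega^+_j$ are equivalences block by block.
They identify spaces of logarithmic intertwining operators, the index $j$ being additive
under fusion \cite{CGNS,C1}. On simple modules they satisfy
$$\Omega^+_j(\sigma^\ell\mathcal{E}_\lambda)\simeq P_{\lambda,2aj-\ell},\qquad
\Omega^+_{j_{r,s}-\theta}(\mathcal{D}_{r,s})\simeq\cL(r,s)^\theta.$$
Thus $\sigma$ becomes $x^{-1}$, and the two rules above become the definitions of
$[P_{\lambda,Q}]$ and $[\cL(r,s)^\theta]$.
A typical module is injective, so the number of maps into it equals its multiplicity as a
composition factor. This gives Fact \ref{fusion} (2).

\section{Ranks over Noetherian domains}

A Noetherian domain $D$, not necessarily commutative, has a skew field of fractions that
is flat over $D$. So the rank of finitely generated $D$-modules is additive.

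\begin{lem}\label{ore}
Let $H$ be a finitely generated $D$-module.
\begin{enumerate}
\item If $D\subset D'$ are Noetherian domains, then
$\rank_{D'}(D'\otimes_DH)=\rank_DH$.
\item Let $s\neq0$ be central in $D$. Assume that $D_0:=D/sD$ is a domain and that
$\bigcap_ms^mD=0$. Then
$$\rank_DH=\rank_{D_0}(H/sH)-\rank_{D_0}(\ker s|_H).$$
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion in (1) extends to the skew fields, which proves (1).

The right-hand side of (2) is additive by the snake lemma. It equals the rank on free
modules, and it vanishes on modules annihilated by a power of $s$.
So it suffices to show that it vanishes on a cyclic torsion module $H$ on which $s$ is
injective. The generator of such a module is annihilated by an element outside $sD$.
Hence $H/sH$ is a torsion $D_0$-module.
\end{proof}

\end{document}
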